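# Hypergeometric motives, periods, and involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the Betti and de Rham realizations, with their rational structures, of every hypergeometric motive over $\mathbb Q$ at a parameter $t\neq 0,1$. This gives a closed formula for the trace of complex conjugation, which is at most $2$ in absolute value. It also expresses Deligne's periods, up to a rational factor, as determinants of Barnes integrals. As an application we determine the Hodge numbers of all semi hypergeometric motives, the two summands of a reflexive hypergeometric motive at $t=\pm1$.

## 1. Introduction

Hypergeometric motives are among the few motives over $\mathbb Q$, of arbitrary rank and weight, whose $L$-functions can be computed; see the survey of Roberts and Rodriguez Villegas [RRV]. Such a motive $M$ depends on a list of integers $\gamma$ and a rational number $t$. The following invariants are known for every $\gamma$:

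- the monodromy in $t$, by Levelt and Beukers–Heckman [BH];
- the traces of Frobenius at good primes, by Beukers–Cohen–Mellit [BCM];
- the Hodge numbers, conjectured by Corti–Golyshev [CG] and obtained by Fedorov [Fe] and Rodriguez Villegas [RV].

At the infinite place one needs more. In even weight, the gamma factor of $L(M,s)$ depends on the *signature* of $M$, the trace of complex conjugation. It is noted in [RRV, §5] that the signature depends only on $\gamma$ and on the interval containing $t$, and that Magma returns it. We know of no published formula with a proof. Deligne's conjecture [De, Conj. 2.8] on critical values involves, in addition, two determinants of periods $c^\pm(M)$, defined modulo $\mathbb Q^*$. These have been computed in special families, for instance by Yang [Ya] for Calabi–Yau threefolds near a point of maximal unipotent monodromy. Finally, the *reflexive* hypergeometric motives split in two at $t=1$ or $t=-1$. The summands are called *semi hypergeometric motives* in [RRV], and we know of their Hodge numbers only in examples.

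This article settles these three questions for all $\gamma$. It is well known that integrals of gamma products give solutions of the hypergeometric equation with rational monodromy; see Golyshev–Mellit [GM] and Beukers [Be], and see Kerr [Ke] for related period computations. Rigidity identifies this rational structure with the Betti structure only up to a complex scalar. Both the sign of the signature and the class of $c^\pm(M)$ depend on that scalar, and we fix it geometrically. We prove no case of Deligne's conjecture; we compute the period that it predicts.

In Sect. 2 we construct bases of the two realizations and deduce the main result, Thm. 2.5.1. Sect. 3 treats examples. The Hodge numbers of semi hypergeometric motives are given in Thm. 3.3.2, and a relation between their periods in Prop. 3.4.1.

## 2. The main theorem on hypergeometric motives

We write $a\approx b$ if $a/b\in\mathbb Q^*$.

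### 2.1. Hypergeometric motives

**2.1.1. Parameters.** Let $\gamma=(\gamma_1,\dots,\gamma_l)$ be a list of nonzero integers with sum $0$ and greatest common divisor $1$, no two of which are opposite. Put
$$N=\sum_{\gamma_j>0}\gamma_j,\qquad v=\prod_j|\gamma_j|^{\gamma_j},\qquad \kappa=l-3 .$$
Define monic polynomials $g,q_0,q_\infty$, with $q_0$ and $q_\infty$ coprime, by
$$\prod_{\gamma_j>0}(z^{\gamma_j}-1)=g\,q_0,\qquad \prod_{\gamma_j<0}(z^{-\gamma_j}-1)=g\,q_\infty .$$
Let $n\geq1$ be the common degree of $q_0$ and $q_\infty$. Let $r$ be the smaller of the number of positive entries and the number of negative entries of $\gamma$. It is the order of $g$ at $z=1$, so that
$$z^{N-n}g(1/z)=(-1)^r g(z). \tag{1}$$

**2.1.2. The motive.** For $t\neq0,1$ put $u=t\prod\gamma_j^{\gamma_j}=(-1)^Nvt$, and
$$T_t=\{y\in\mathbb G_m^l/\mathbb G_m:\ y^\gamma=u\},\qquad X_t=\{y\in T_t:\ y_1+\dots+y_l=0\}.$$
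Complete $y^\gamma$ to a basis $y^\gamma,x_0,\dots,x_\kappa$ of the characters of $\mathbb G_m^l/\mathbb G_m$. The $x_i$ identify $T_t$ with $\mathbb G_m^{\kappa+1}$. Put $\Omega=\bigwedge dx_i/x_i$.

Every proper subset of the $l$ exponents in the equation of $X_t$ is affinely independent. So the equation is nondegenerate along all proper faces of its Newton polytope, for all $t\neq0$. The hypersurface $X_t$ is smooth for $t\neq1$, and $X_1$ has a single ordinary double point, at $y=\gamma$.

Let $PH^\kappa(X_t)$ be the cokernel of $H^\kappa(T_t)\to H^\kappa(X_t)$, and put
$$M=M(\gamma,t):=W_\kappa PH^\kappa(X_t).$$
This is pure of weight $\kappa$. By Poincaré duality and a polarization, it is isomorphic to the motive $H'(\gamma,t)$ of [RRV, §4]. The hypergeometric motive $H(\gamma,t)$ is a Tate twist of it. It has rank $n$ (*loc. cit.* and [RV]).

**2.1.3. Differential forms.** For $m\in\mathbb Z^l$ put $|m|=\sum m_j$ and
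$$I_m=\{x\in\mathbb R:\ m_j-\gamma_jx>0\ \text{ for all } j\}.$$
Call $m$ *interior* if $I_m\neq\emptyset$. This means that the exponent of $y^m$ lies in the interior of $|m|$ times the Newton polytope. For such $m$ put
$$\eta_m=\Gamma(|m|)\,\frac{\prod_j(-y_j/\gamma_j)^{m_j}}{(y_1+\dots+y_l)^{|m|}}\ \Omega ,$$
and let $\omega_m$ be the class in $PH^\kappa(X_t)$ of its residue along $X_t$.

We use the following theorem of Batyrev [Ba, §§7–9]: *the $\omega_m$ span $M_{\rm dR}$, and those with $|m|\le k$ span the step*
$$\mathcal F_k:=\mathcal F^{\kappa+1-k}M_{\rm dR}$$
*of the Hodge filtration.*

### 2.2. The signature and the periods $c^\pm$

Let $t$ be rational. Complex conjugation induces an involution $\mathsf F_\infty$ of $M_{\rm B}$, and of the dual space $M_{\rm B}^\vee$ of cycles. Its trace $\sigma$ is the signature, and its eigenspaces have dimensions $d^\pm=(n\pm\sigma)/2$.

Since $\mathsf F_\infty$ exchanges $M^{p,q}$ and $M^{q,p}$, one has $\sigma=0$ for odd $\kappa$. For $\kappa=2p$, its eigenspaces on $M^{p,p}$ have dimensions $(h^{p,p}\pm\sigma)/2$. Hence $\sigma$ and the Hodge numbers determine the gamma factor [De, §5].

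Deligne's periods are defined if $\kappa$ is odd, or if $\kappa=2p$ and $h^{p,p}=|\sigma|$. The Hodge filtration then has steps $\mathcal F^\pm$ of dimensions $d^\pm$. For the dual motive $M^\vee\simeq M(\kappa)$, the definition in [De, 1.7] reads
$$c^\pm(M^\vee)\approx\det\Big(\int_{\delta_a}\omega_b\Big), \tag{2}$$
where $(\delta_a)$ is a rational basis of $(M_{\rm B}^\vee)^\pm$ and $(\omega_b)$ is a rational basis of $\mathcal F^\pm$. If $\kappa+j$ is critical and $\pm=(-1)^j$, Deligne's conjecture says that $L(M,\kappa+j)$ is a rational multiple of $(2\pi i)^{jd^\pm}c^\pm(M^\vee)$.

### 2.3. The Betti realization

**2.3.1. Barnes integrals.** For interior $m$ put
$$G_m(s)=\prod_j\frac{\Gamma(m_j-\gamma_js)}{(-\gamma_j)^{m_j}} .$$
By Stirling's formula, in vertical strips,
$$G_m(s)\,e^{-\pi iNs}v^s=C\,s^{|m|-l/2}\,(1+O(1/s))\qquad(\operatorname{Im}s\to+\infty), \tag{3}$$
with a constant $C\ne0$ independent of $m$. As $\operatorname{Im}s\to-\infty$, the left side is $O(|s|^{|m|-l/2}e^{-2\pi N|\operatorname{Im}s|})$.

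Let $\mathcal D$ be the domain $0<\arg t<2\pi$. For $P\in\mathbb Q[z]$ of degree $<N$ and $x\in I_m$, the integral
$$J_m(P;t)=\frac1{2\pi i}\int_{\operatorname{Re}s=x}G_m(s)\,e^{-\pi iNs}\,P(e^{2\pi is})\,(vt)^s\,ds$$
therefore converges on $\mathcal D$.

For $|t|<1$ it is minus the sum of the residues to the right of the line. The order of a pole $s=\xi$ on that side is at most the order of $gq_0$ at $e^{2\pi i\xi}$. So the residue series, which makes sense for any Laurent polynomial $P$ and any value of $\arg t$, depends only on $P$ modulo $gq_0$. For $|t|>1$ the same holds with the poles on the left and $gq_\infty$. For positive $t\neq1$ we define $J_m(P;t)$ by these series, with $\arg t=0$.

It follows that continuation along a small positive circle around $0$ acts on $P$ by the operator $A$ of multiplication by $z$ modulo $gq_0$. Continuation along a large positive circle acts by the operator $B$ of multiplication by $z$ modulo $gq_\infty$.

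Let $V$ be the space of rational polynomials of degree $<n$. The subspace $gV$ is stable under $A$ and $B$, and they act on $V$ as the companion matrices of $q_0$ and $q_\infty$. This representation is absolutely irreducible, because $q_0$ and $q_\infty$ are coprime [BH, §3].

**Proposition 2.3.2.** *Over $\mathcal D$ there is an isomorphism $R\mapsto\delta(R)$ from $V$ onto the space of flat sections of $M_{\rm B}^\vee$ such that, for all interior $m$,*
$$\int_{\delta(R)}\omega_m=\frac1{2\pi i}\,J_m(gR;t). \tag{4}$$

*Proof.* For $u>0$ let $\mathcal C\subset T_t$ be the positive orthant, suitably oriented. For $\operatorname{Re}s\in I_m$, integration along the rays of $\mathbb R_{>0}^l$ gives
$$\int_0^\infty\Big(\int_{\mathcal C}\eta_m\Big)u^{-s}\,\frac{du}u=\prod_j(-\gamma_j)^{-m_j}\int_{\mathbb R_{>0}^l}e^{-\sum y_j}\,y^{m-s\gamma}\,\frac{dy}y=G_m(s).$$
By Mellin inversion, $\int_{\mathcal C}\eta_m=J_m(z^{\lfloor N/2\rfloor};t)$.

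Choose a smooth toric compactification $\overline T$, with boundary $\partial$, whose fan refines the normal fan of the Newton polytope. The closure $\overline X_t$ is transversal to the strata of $\partial$ for every $t\neq0$. Since $m$ is interior, $\eta_m$ is holomorphic on $\overline T-\overline X_t$. For $u>0$ the equation of $X_t$ has positive coefficients, so the closure of $\mathcal C$ avoids $\overline X_t$. It defines a class in the local system
$$H_{\kappa+1}(\overline T-\overline X_t,\ \partial-\overline X_t;\ \mathbb Z).$$
Hence $J_m(z^{N-1};t)$ and all its continuations are integrals of $\eta_m$ over such relative classes, and these classes do not depend on $m$.

The loops defining $A$ and $B$ differ by a loop around $t=1$. By the Picard–Lefschetz formula [Ph], the variation of a relative class around $t=1$ is an integer multiple of the Leray tube over the vanishing sphere of $X_t$. Now
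$$(B-A)z^{N-1}=g\,(q_0-q_\infty).$$
So (4) holds for $R=q_0-q_\infty$, with $\delta(R)$ a multiple of a vanishing sphere. This sphere is homologous to zero in $T_t$, so it defines a linear form on $PH^\kappa(X_t)$, and hence on $M_{\rm B}$.

The $R\in V$ for which a flat section $\delta(R)$ satisfying (4) exists form a nonzero subspace stable under $A$ and $B$. By irreducibility this subspace is $V$. The section $\delta(R)$ is unique, because the $\omega_m$ span $M_{\rm dR}$. The map $\delta$ is injective by uniqueness of the Mellin transform, and it is bijective because $M$ has rank $n$. ∎

### 2.4. The de Rham realization

We regard the $\omega_m$ as sections of the de Rham bundle $\mathcal M$ over $\mathbb P^1-\{0,1,\infty\}$. Let $\theta=t\,d/dt$ act by the Gauss–Manin connection. In (4) it multiplies the integrand by $s$.

For real $x$ such that no $\gamma_jx$ is an integer, put
$$m(x)=(\lfloor\gamma_jx\rfloor+1)_j,\qquad \nu(x)=|m(x)|,\qquad \omega_x=\omega_{m(x)} .$$
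Thus $m(x)$ is the smallest $m$ with $x\in I_m$. The function $\nu$ has period $1$, and $\nu(x)+\nu(-x)=l$.

**Lemma 2.4.1.**

1. *If $m$ is interior and $m'$ is obtained by adding $1$ to $m_j$, then $\omega_{m'}=(\theta-m_j/\gamma_j)\,\omega_m$.*
2. *One has $\omega_{x+1}=t\,\omega_x$.*
3. *Let $\xi\in\mathbb R$, and let $a$ and $b$ be the orders of $q_0$ and $q_\infty$ at $e^{2\pi i\xi}$. Write $\xi\pm$ for points just to the right and left of $\xi$. Then*
$$\nu(\xi+)-\nu(\xi-)=a-b,\qquad(\theta-\xi)^b\,\omega_{\xi+}=(\theta-\xi)^a\,\omega_{\xi-}.$$

*Proof.* Part 2 follows from $m(x+1)=m(x)+\gamma$ and $\eta_{m+\gamma}=t\eta_m$. By Prop. 2.3.2, the other identities can be checked on the integrals $J_m(gR;t)$. Part 1 follows from $G_{m'}=(s-m_j/\gamma_j)G_m$.

For part 3, let $e$ be the order of $g$ at $e^{2\pi i\xi}$. There are $a+e$ positive and $b+e$ negative $\gamma_j$ with $\gamma_j\xi\in\mathbb Z$. As $x$ crosses $\xi$, the entry $m_j(x)$ goes from $\gamma_j\xi$ to $\gamma_j\xi+1$ for the former, and the other way for the latter. This gives the jump of $\nu$. If $\mu$ is the entrywise maximum of $m(\xi-)$ and $m(\xi+)$, it also gives
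$$(s-\xi)^bG_{m(\xi+)}=(s-\xi)^aG_{m(\xi-)}=(s-\xi)^{-e}G_\mu .$$
Since $\xi\in I_\mu$, the product of this function with $g(e^{2\pi is})$ is holomorphic near the line $\operatorname{Re}s=\xi$. We may therefore move the line of integration across $\xi$. ∎

In particular, $\nu(x)$ and $\omega_x$ make sense whenever $e^{2\pi ix}$ is not a root of $q_0q_\infty$. For an integer $k$, let $S_k\subset\mathbb R/\mathbb Z$ be the closure of the set where $\nu\le k$. Either $S_k$ is the whole circle, or it is a disjoint union of closed arcs, which we call the *arcs of level $k$*. For $\nu(x)\le k$ put
$$e_{k,x}=\theta^{\,k-\nu(x)}\omega_x\in\mathcal F_k .$$

**Proposition 2.4.2.** *Choose a point $x$, with no $\gamma_jx$ an integer, in each arc of each level $k$. For every $t\ne0,1$ the resulting $e_{k,x}$ form a basis of $M_{\rm dR}$, and those of level at most $k$ form a basis of $\mathcal F_k$.*

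*Proof.* Let $m$ be interior with $|m|=k$, and let $x\in I_m$ be general. By part 1 of the lemma, $\omega_m$ is obtained from $\omega_x$ by a monic polynomial in $\theta$ of degree $k-\nu(x)$. So the $e_{k,x}$ span $\mathcal F_k/\mathcal F_{k-1}$.

By part 3, the class of $e_{k,x}$ in this quotient does not change when $x$ moves in an interval on which $\nu\le k$. By part 2,
$$e_{k,x+1}\equiv t\,e_{k,x}\pmod{\mathcal F_{k-1}}. \tag{5}$$
If $S_k$ is the whole circle, the quotient is therefore killed by $1-t$, and is zero. Otherwise its dimension is at most the number of arcs of level $k$.

Each arc of level $k$ ends at a point where $\nu$ jumps from a value $\le k$ to a value $>k$. So the total number of arcs is the sum of the upward jumps of $\nu$, which is $\deg q_0=n$. As $M$ has rank $n$, all the inequalities are equalities. ∎

Counting arcs recovers the formula for the Hodge numbers in [Fe] and [RV].

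### 2.5. The main theorem

Order the basis of Prop. 2.4.2 by increasing level, and denote it $(e_{k_b,x_b})_{1\le b\le n}$. Put $\varepsilon=(-1)^{r-1}$.

**Theorem 2.5.1.** *Let $t\in\mathbb Q-\{0,1\}$ and $M=M(\gamma,t)$.*

*(i) Under the identification $M_{\rm B}^\vee=V$, complex conjugation is given by*
$$\mathsf F_\infty R=\begin{cases}\varepsilon\,z^{n-1}R(1/z)&\text{if }t<0,\\ \varepsilon\,z^{n}R(1/z)\bmod q_0&\text{if }0<t<1,\\ \varepsilon\,z^{n}R(1/z)\bmod q_\infty&\text{if }t>1.\end{cases}$$

*(ii) Suppose that $\kappa$ is even. Let $U_1=(0,1)$ if $\gamma$ has more positive than negative entries, and $U_1=(1,\infty)$ otherwise. Let $U_2$ be the other of these two intervals. The signature of $M$ is as follows.*

| | $t<0$ | $t\in U_1$ | $t\in U_2$ |
|---|---|---|---|
| $n$ odd | $\varepsilon$ | $\varepsilon$ | $-\varepsilon$ |
| $n$ even | $0$ | $2\varepsilon$ | $0$ |

*(iii) Suppose that Deligne's periods of $M$ are defined. Let $(R_a)$ be a basis of the $\pm1$ eigenspace of the involution in (i). Then, with $z=e^{2\pi is}$,*
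$$c^\pm(M^\vee)\approx\det_{1\le a,b\le d^\pm}\left(\frac1{(2\pi i)^2}\int_{\operatorname{Re}s=x_b}s^{\,k_b-\nu(x_b)}\prod_j\Gamma\big(\lfloor\gamma_jx_b\rfloor+1-\gamma_js\big)\,e^{-\pi iNs}\,g(z)R_a(z)\,(vt)^s\,ds\right).$$
*For $t>0$ the integrals stand for the residue series of 2.3.1.*

*Proof.* The $\omega_m$ are real, so their periods over $\mathsf F_\infty\delta$ are the complex conjugates of their periods over $\delta$. If $K(s)$ is the integrand of $J_m(P;t)$, the conjugate of $J_m(P;t)$ is obtained by replacing $K(s)$ with $\overline{K(\bar s)}$. This replaces $P$ by $z^{N-1}P(1/z)$ if $\arg t=\pi$, and by $z^NP(1/z)$ if $\arg t=0$. Take $P=gR$ and use (1). The factor $1/2\pi i$ in (4) contributes one more sign, and (i) follows.

For (ii), the case $t<0$ is clear. For $q=q_0$ or $q_\infty$, consider the involution $R\mapsto z^nR(1/z)$ of $\mathbb C[z]/(q)$. It exchanges the components belonging to roots $\zeta$ and $\zeta^{-1}$. On a component $\mathbb C[z]/(z-\zeta)^a$ with $\zeta=\pm1$, it is triangular with diagonal entries $\zeta^n,-\zeta^n,\zeta^n,\dots$. Its trace is therefore the sum of $\zeta^n$ over those $\zeta=\pm1$ which are roots of $q$ of odd order.

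As $l$ is odd, the polynomial attached to $U_1$ has a root of odd order at $1$, and the other polynomial does not vanish at $1$. For each of them, the orders at $1$ and $-1$ add up to $n$ modulo $2$. This gives the table.

Part (iii) is (2), written in the bases of Prop. 2.3.2 and Prop. 2.4.2, with the rational constants in $G_m$ removed. ∎

**Corollary 2.5.2.** *A hypergeometric motive over $\mathbb Q$ with $t\ne0,1$ has signature at most $2$ in absolute value. If it has weight $2p$ and $h^{p,p}\geq3$, its $L$-function has no critical point.*

Indeed, a critical point can exist only if $\mathsf F_\infty$ is a scalar on $M^{p,p}$.

## 3. Examples

### 3.1. Trinomials

Let $\gamma=(-a-b,a,b)$ with $a,b>0$ coprime. Then $\kappa=0$, $n=a+b-1$ and $\varepsilon=1$. The scheme $X_t$ is given by
$$y^a(1-y)^b=\frac{a^ab^b}{(a+b)^{a+b}}\,t ,$$
and it has $\sigma+1$ real points. If $a$ and $b$ are odd, the table gives $2,2,0$ real roots for $t<0$, $0<t<1$, $t>1$. Otherwise it gives $1,3,1$. This agrees with the graph of the left side. Cor. 2.5.2 thus extends to all weights the bound for trinomials given by Descartes' rule of signs.

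### 3.2. The Dwork family

Let $\gamma=(-n-1,1,\dots,1)$ and $0<t<1$. Put $\lambda=t/(n+1)^{n+1}$, and define real functions $\varpi_a$ by
$$\sum_{j\ge0}\frac{\Gamma(1+(n+1)(j+\epsilon))}{\Gamma(1+j+\epsilon)^{n+1}}\,\lambda^{j+\epsilon}=\sum_{a\geq0}\varpi_a\,\epsilon^a .$$
Each level $1\le k\le n$ has one arc, and the basis is $\omega,\theta\omega,\dots,\theta^{n-1}\omega$ with $\omega=\omega_{(-n,1,\dots,1)}$.

By the reflection formula for $\Gamma$, the period (4) of $\omega$ is, up to a fixed rational factor,
$$(2\pi i)^n\lambda\ \operatorname{Res}_{\epsilon=0}\ \frac{R(e^{2\pi i\epsilon})}{(e^{2\pi i\epsilon}-1)^n}\sum_a\varpi_a\epsilon^a .$$
So a rational basis of cycles has periods $(2\pi i)^{n-1-a}\lambda\varpi_a$, for $0\le a<n$. Hence $c^\pm(M^\vee)$ is the Wronskian $W$, with respect to $\theta$, of the functions $(2\pi i)^{n-1-a}\varpi_a$ with $(-1)^{n-1-a}=\pm1$.

For the quintic, $n=4$, the period attached to the central value $L(M,2)$ is $\pi^2\,W(\varpi_0,\varpi_2)$. Compare [Ya].

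### 3.3. Reflexive motives

**3.3.1.** One calls $\gamma$ *reflexive* if $q_\infty(z)=(-1)^nq_0(-z)$. In that case one of $q_0,q_\infty$ does not vanish at $-1$ and has at $1$ an order congruent to $l$ modulo $2$. So $n\equiv l\pmod 2$.

If $n$ is odd, then $\kappa$ is even, and we consider $M(\gamma,-1)$.

If $n$ is even, then $\kappa$ is odd and the monodromy at $t=1$ is a transvection. The limit mixed Hodge structure at $t=1$ has one-dimensional pieces in weights $\kappa\pm1$. We define $M(\gamma,1)$ to be its piece of weight $\kappa$, which has rank $n-2$.

In both cases the symmetry $t\mapsto1/t$ induces an involution $\Phi$, constructed in the proof below. Its eigenspaces are the Hodge structures of the semi hypergeometric motives.

**Theorem 3.3.2.** *Let $\gamma$ be reflexive and $M=M(\gamma,(-1)^n)$. The eigenspaces of $\Phi$ are rational Hodge substructures. They can be labelled $M'$ and $M''$ so that, for all $p+q=\kappa$,*
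$$h^{p,q}(M')-h^{p,q}(M'')=\begin{cases}(-1)^{\max(p,q)}&\text{if }h^{p,q}(M)\text{ is odd},\\ 0&\text{if }h^{p,q}(M)\text{ is even}.\end{cases}$$

*Proof.* **The involution in the de Rham realization.** The reflection $x\mapsto\frac12-x$ exchanges the arguments of the roots of $q_0$ with those of $q_\infty$. Its fixed points on $\mathbb R/\mathbb Z$ are $\pm\frac14$, so $\pm i$ are not roots of $q_0q_\infty$. By Lemma 2.4.1, $\nu(\frac12-x)=\nu(x)$. Put
$$k_1=\nu(\tfrac14),\qquad k_2=\nu(-\tfrac14)=l-k_1 .$$

Let $f(\theta)=\prod(\theta-\xi)$, over the $\xi\in(\frac14,\frac54)$ with $q_0(e^{2\pi i\xi})=0$, counted with multiplicity. Applying parts 2 and 3 of Lemma 2.4.1 once around the circle shows that $\omega_{1/4}$ is killed by
$$L=f(\theta)-(-1)^n\,t\,f(\tfrac12-\theta).$$
Let $\mathscr D=\mathbb Q(t)\langle\theta\rangle$. The generic fibre of $\mathcal M$ is irreducible of rank $n$, so it is $\mathscr D/\mathscr DL$, with generator $\omega_{1/4}$.

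The involution $\tau$ of $\mathscr D$ given by $t\mapsto1/t$, $\theta\mapsto\frac12-\theta$ sends $L$ to $-(-1)^nt^{-1}L$. We can thus define a semilinear involution by $\Phi(P\omega_{1/4})=\tau(P)\omega_{1/4}$.

The operators $\theta-\xi$ are injective on the generic fibre. Indeed, a vector in the kernel would span a subconnection of rank one with trivial monodromy at $1$, which is impossible since $\mathcal M$ is irreducible and $A\neq B$. Apply $\Phi$ to part 3 of Lemma 2.4.1 at $\xi$, and compare with the same identity at $\frac12-\xi$. By induction on the number of jumps between $x$ and $\frac14$, one gets $\Phi\omega_x=(-1)^{\nu(x)-k_1}\omega_{1/2-x}$. Hence $\Phi$ preserves $\mathcal M$ and its filtration, and
$$\Phi\,e_{k,x}\equiv(-1)^{k-k_1}\,e_{k,1/2-x}\pmod{\mathcal F_{k-1}}. \tag{6}$$

An arc stable under the reflection contains exactly one of $\pm\frac14$. Let $t=\pm1$, suppose that $S_k$ is not the whole circle, and suppose that the chosen $e_{k,x}$ give a basis of the $k$-th graded piece of the fibre at $t$. By (5) and (6), the trace of $\Phi$ on that piece is
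$$(-1)^{k-k_1}\big([k\ge k_1]+t\,[k\ge k_2]\big), \tag{7}$$
where a bracket is $1$ if its condition holds and $0$ otherwise.

**The involution in the Betti realization.** For a flat complex cycle $\delta$ over $\mathcal D$, define another one by
$$\Big(\int_{\Phi^*\delta}\omega\Big)(t)=t^{1/2}\Big(\int_\delta\Phi\omega\Big)(1/t). \tag{8}$$
On $\mathcal D$ one has $t^{1/2}(1/t)^{1/2}=-1$, so $(\Phi^*)^2=-1$. Inversion turns a small positive circle into a large negative one, so
$$A\Phi^*=-\Phi^*B^{-1},\qquad B\Phi^*=-\Phi^*A^{-1}.$$
The rational operator $\iota:R\mapsto z^{n-1}R(-1/z)$ on $V$ satisfies the same two relations, and $\iota^2=(-1)^{n-1}$. By Schur's lemma, $\Phi^*=\mu\iota$ with $\mu^2=(-1)^n$.

**The case of odd $n$.** By (8), the transpose of $\Phi$ at $t=-1$ is $\pm\iota$. So the eigenspaces are rational Hodge substructures. By (7), the trace of $\Phi$ on $\mathcal F_k/\mathcal F_{k-1}$ is $(-1)^k$ times a fixed sign when $\min(k_1,k_2)\le k<\max(k_1,k_2)$, and is zero otherwise. The trace of an involution has the parity of the dimension. Since $p=\kappa+1-k$ and $p\equiv q\pmod 2$, the theorem follows.

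**The case of even $n$.** Put $k_*=l/2-1$, and let $\mathcal O$ be the local ring of $\mathbb C[t]$ at $t=1$. Let $\mathcal L$ be the $\mathcal O$-module of rational sections whose periods grow at most logarithmically at $1$. This is the canonical extension. The limit Hodge filtration on $\mathcal L/(1-t)\mathcal L$ is induced by the intersections of $\mathcal L$ with the generic Hodge filtration [Sch]. Let $\Lambda_k$ be the $\mathcal O$-span of the $\omega_m$ with $|m|\le k$, and let $\Lambda=\bigcup\Lambda_k$.

Take $t=e^{i\phi}$ with $\phi\to0^+$. By (3), the period of $\omega_m$ over $\delta(R)$, for $|m|=k$, is
$$\begin{cases}O(1)&\text{if }k<k_*,\\ C_kR(0)\log(1/\phi)+O(1)&\text{if }k=k_*,\\ (C_kR(0)+o(1))\,\phi^{\,k_*-k}&\text{if }k>k_*,\end{cases} \tag{9}$$
where $C_k\neq0$ depends only on $k$. In particular $\Lambda_{k_*}\subset\mathcal L$.

We claim that $\mathcal L/\Lambda_{k_*}$ is torsion free. The module $\Lambda$ is stable under $d/dt$, and it contains $(1-t)^j\mathcal L$ for large $j$. For $j\ge1$, differentiation induces a bijection
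$$(1-t)^j\mathcal L/(1-t)^{j+1}\mathcal L\longrightarrow(1-t)^{j-1}\mathcal L/(1-t)^j\mathcal L ,$$
because the residue of the connection is nilpotent. By descending induction, $\mathcal L\subset\Lambda$.

Let $K=\max\nu$, so that $K\geq l/2>k_*$. For $k\ge K$, the proof of Prop. 2.4.2 shows that $\Lambda_k/\Lambda_{k-1}$ is generated by one $e_{k,x}$ and is killed by $1-t$. By (9), no element of $\Lambda_k-\Lambda_{k-1}$ then lies in $\mathcal L$. Hence $\mathcal L\subset\Lambda_{K-1}$. The module $\Lambda_{K-1}$ is free on the basis of Prop. 2.4.2, and $\Lambda_{k_*}$ is a direct summand of it. This proves the claim.

Thus the chosen $e_{k,x}$ with $k\le k_*$ give bases of the corresponding graded pieces of the limit. By (8), $\Phi$ preserves $\mathcal L$ and the weight filtration. Put $k_0=\min(k_1,k_2)$. Since $\max(k_1,k_2)>k_*$, formula (7) gives the trace $(-1)^{k-k_1}[k\ge k_0]$ for $k\leq k_*$.

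The quotient of weight $\kappa+1$ lies in level $k_*$, and it is detected by the coefficient of the logarithm in (9). That coefficient is the same for all $e_{k_*,x}$. So by (6), $\Phi$ acts on this quotient by $(-1)^{k_*-k_1}$. The line of weight $\kappa-1$ lies in level $k_*+1$. The trace of $\Phi$ on level $k$ of $M(\gamma,1)$ is therefore
$$(-1)^{k-k_1}\big([k\ge k_0]-[k=k_*]\big)\qquad(k\le k_*).$$
If $k_0\le k_*$, this is nonzero exactly for $k_0\le k<k_*$, with alternating signs. If $k_0>k_*$, it is nonzero only for $k=k_*$. This is the assertion for $p>q$.

It remains to see that the eigenspaces are rational; Hodge symmetry then gives the assertion for $p<q$. The cycles that are single valued near $t=1$ are the $\delta(R)$ with $R(0)=0$, when $1$ is approached from the upper half plane. Below the real axis such a cycle continues to $\delta(z^{-1}R)$. By (8), the transpose of $\Phi$ acts on them by $R\mapsto\mu\iota(z^{-1}R)=\pm z^nR(-1/z)$, which is rational. The dual of $M(\gamma,1)$ is a quotient of this space of cycles. ∎

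**3.3.3. Example.** Take $q_0=(z-1)^n$ and $q_\infty=(z+1)^n$, corresponding to ${}_nF_{n-1}(\frac12,\dots,\frac12;1,\dots,1;t)$. For $n=5$ and $t=-1$, the Hodge vector $(1,1,1,1,1)$ splits as $(1,0,1,0,1)+(0,1,0,1,0)$. For $n=6$ and $t=1$, the vector $(1,1,0,0,1,1)$ splits as $(1,0,0,0,0,1)+(0,1,0,0,1,0)$. This agrees with the appearance of newforms of weights $6$ and $4$ in the corresponding character sums [FOP].

### 3.4. A period relation at $t=-1$

Let $\gamma$ be reflexive, $n$ odd and $t=-1$. The involution $\Phi$ is rational in both realizations, and $\iota$ commutes with $\mathsf F_\infty$. As $\iota$ has trace $\pm1$, the two summands have ranks $(n\pm1)/2$. Let $M_0$ be the one of even rank $2d$.

If the middle Hodge number of $M$ is $1$, then that of $M_0$ is $0$. For such orthogonal motives, Deligne and Raghuram [DR, §§2.6, 3.7] show that $c^+/c^-$ is algebraic. Here it can be evaluated.

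**Proposition 3.4.1.** *Suppose that $h^{\kappa/2,\kappa/2}(M)=1$. Let $q$ be the one of $q_0,q_\infty$ that does not vanish at $-1$. Then*
$$\frac{c^+(M_0)}{c^-(M_0)}\approx\sqrt{(-1)^d\,2^{(n+1)/2}\,|q(-1)|}\,.$$

*Proof.* The eigenspaces $M_0^\pm$ of $\mathsf F_\infty$ are orthogonal for the polarization. The middle step of the Hodge filtration is isotropic, and it is the graph of an isomorphism $h:M_0^+\otimes\mathbb C\to M_0^-\otimes\mathbb C$. So $h$ changes the sign of the quadratic form, and $c^+/c^-\approx\det h$. Therefore $(c^+/c^-)^2\equiv(-1)^d\Delta$ modulo rational squares, where $\Delta$ is the determinant of the polarization on the Betti realization of $M_0$.

We compute $\Delta$ as a spinor norm in $V$. By symmetry we may assume $q=q_0$. Then $\det A=1$, and $AB^{-1}$ is a reflection. The involution $\iota$ normalizes the monodromy group up to signs, so it is a similitude of the invariant form. It is an isometry because $n$ is odd.

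Let $\iota_0=\pm\iota$ have determinant $1$. Its $-1$ eigenspace is dual to $M_0$, so its spinor norm is $\Delta$. The rotation $\rho=A\iota_0$ satisfies $\rho^2=-AB^{-1}$. Its eigenvalues are thus $1$, once, and $\pm i$, each $(n-1)/2$ times.

By a formula of Zassenhaus [Za], an isometry $w$ without the eigenvalue $-1$ has spinor norm $\det\frac{1+w}2$. This is $2^{-(n-1)/2}$ for $\rho$, and $2^{-n}|q(-1)|$ for $A$. Their product is $2^{(n+1)/2}|q(-1)|$ modulo squares. ∎

For the parameters of 3.3.3 and $n=3,5,7,9$, the ratio is $\sqrt{-2}$, $\sqrt{-1}$, $\sqrt2$, $1$ modulo $\mathbb Q^*$.

## References

[Ba] V. Batyrev, *Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori*, Duke Math. J. 69 (1993).

[Be] F. Beukers, *Monodromy of A-hypergeometric functions*, J. reine angew. Math. 718 (2016).

[BCM] F. Beukers, H. Cohen, A. Mellit, *Finite hypergeometric functions*, Pure Appl. Math. Q. 11 (2015).

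[BH] F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989).

[CG] A. Corti, V. Golyshev, *Hypergeometric equations and weighted projective spaces*, arXiv:math/0607016.

[De] P. Deligne, *Valeurs de fonctions L et périodes d'intégrales*, Proc. Sympos. Pure Math. 33, part 2 (1979).

[DR] P. Deligne, A. Raghuram, *Motives, periods, and functoriality*, arXiv preprint (2024).

[Fe] R. Fedorov, *Variations of Hodge structures for hypergeometric differential operators and parabolic Higgs bundles*, Int. Math. Res. Not. (2018).

[FOP] S. Frechette, K. Ono, M. Papanikolas, *Gaussian hypergeometric functions and traces of Hecke operators*, Int. Math. Res. Not. (2004).

[GM] V. Golyshev, A. Mellit, *Gamma structures and Gauss's contiguity*, arXiv:0902.2003.

[Ke] M. Kerr, *Three vignettes on hypergeometric normal functions*, arXiv:2602.04128.

[Ph] F. Pham, *Singularities of integrals*, Universitext, Springer (2011).

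[RRV] D. P. Roberts, F. Rodriguez Villegas, *Hypergeometric motives*, Notices Amer. Math. Soc. 69 (2022), arXiv:2109.00027.

[RV] F. Rodriguez Villegas, *Mixed Hodge numbers and factorial ratios*, arXiv preprint (2019).

[Sch] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).

[Ya] W. Yang, *Deligne's conjecture and mirror symmetry*, Nuclear Phys. B 962 (2021).

[Za] H. Zassenhaus, *On the spinor norm*, Arch. Math. 13 (1962).
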